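\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Undecidability for planar splines]{The dimension problem for planar splines of mixed smoothness is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A15, Secondary 03D35, 13D40, 14C20}
\keywords{spline, dimension formula, mixed smoothness, fat points, undecidability}

\begin{abstract}
Let $\Delta$ be a triangulation of a triangle, with rational vertices. Consider
the splines of degree at most $k$ which are $C^r$ on $\Delta$ and $C^{r+1}$
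across a given set of edges. A formula for the dimension of this space is known
when $k\ge 3r+5$. We show that in lower degree the dimension can simulate an
arbitrary two-counter machine. As a result, no algorithm decides whether a
proposed dimension formula holds along the ray $(r,k)=(6\mu+3,7\mu+4)$, or
whether two combinatorially equivalent triangulations have the same dimensions
there. For uniform smoothness, the same construction shows that planar spline
dimensions determine the Hilbert function of any set of real plane points with
equal multiplicities $m$, in all degrees at least $6m-1$.
\end{abstract}
\maketitle

\section{Introduction}
The homological study of splines goes back to Billera \cite{b}, and to Billera
and Rose \cite{br}, who proved that for fixed smoothness the dimensions of the
spline spaces have a rational generating function. Let $\Delta$ be a
triangulated disk in $\R^2$, with $f_1^0$ interior edges and $f_0^0$ interior
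vertices, and write $C^r_k(\Delta)$ for the $C^r$ splines of degree at most $k$.
In high degree, the dimension is given by work of Alfeld--Schumaker and Hong.

\begin{thm}[\cite{as}, \cite{h}]\label{thm:AS}
If $k\ge 3r+2$, then
\[
\dim C^r_k(\Delta)=(1-f_0^0)\binom{k+2}{2}+f_1^0\binom{k-r+1}{2}
+\sum_v\left(\binom{r+2}{2}+\sigma(r,n_v)\right).
\]
Here $v$ runs over the interior vertices, $n_v$ is the number of slopes at $v$,
and $\sigma(r,n)=\sum_{j\ge1}\max\{r+1+j(1-n),0\}$.
\end{thm}

Wu and Deng \cite{wd2} have recently reached degree $3r+1$. For $k\gg0$,
McDonald and Schenck \cite{ms} extended the formula to polyhedral complexes, and
Geramita and Schenck \cite{gs} extended it to \emph{mixed} smoothness, where the
order varies from edge to edge. By a theorem of DiPasquale \cite{d}, when all
orders are at most $r+1$ the formula of \cite{gs} is valid for $k\ge 3r+5$; see
also \cite{td}. In lower degree the dimension depends on global geometry,
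already for $C^1$ cubics \cite{wd1}, \cite{po}. The problem list \cite{so}
records Schenck's view that finding the dimensions of all planar spline spaces
is the main open problem in the area.

Each single dimension is the nullity of an explicit matrix, so the problem is
to describe the dimension as a function of $r$ and $k$. We prove that this
cannot be done effectively once two consecutive orders of smoothness are
allowed.

A \emph{marked triangulation} is a triangulation $\Delta$ of a triangle, with
rational vertices, together with a set $E$ of interior edges. Let
$C^{r,E}_k(\Delta)$ consist of the splines in $C^r_k(\Delta)$ which are
$C^{r+1}$ across each edge of $E$, and put
\[
d_{\Delta,E}(\mu)=\dim C^{\,6\mu+3,\,E}_{7\mu+4}(\Delta),\qquad \mu\ge2 .
\]
Two marked triangulations are \emph{equivalent} if there is a simplicial
isomorphism which matches the marked edges, and matches the pairs of collinear
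edges at each interior vertex. Equivalent triangulations have the same spline
dimensions for $k\ge3r+5$.

\begin{thm}\label{thm:main}
Each of the following problems is algorithmically undecidable.
\begin{enumerate}
\item Given $(\Delta,E)$ and a quasipolynomial $Q$, is $d_{\Delta,E}=Q$?
\item Given $(\Delta,E)$, is $d_{\Delta,E}$ a quasipolynomial?
\item Given equivalent $(\Delta,E)$ and $(\Delta',E')$, is
$d_{\Delta,E}=d_{\Delta',E'}$?
\end{enumerate}
Moreover, no algorithm computes $\sum_\mu d_{\Delta,E}(\mu)t^\mu$ as a rational
function, even on inputs for which this series is promised to be rational.
\end{thm}

\begin{exm}\label{exm:first}
For each $N\ge2$ there are equivalent marked triangulations with $O(N^2)$
triangles such that
\[
d_{\Delta,E}(\mu)-d_{\Delta',E'}(\mu)=
\begin{cases}0,&\mu<2^N,\\ 1,&\mu\ge 2^N.\end{cases}
\]
By Theorem \ref{thm:main}, in general the first $\mu$ at which such a pair
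differs is not bounded by any computable function of the input.
\end{exm}

We do not obtain undecidability when $E=\emptyset$. In that case we prove a
universality result, Corollary \ref{cor:uniform}, which realizes arbitrary
configurations of fat points by planar splines. The link between splines and
fat points is due to Geramita and Schenck \cite{gs}, who used collinear
points. Non-collinear points are familiar from trivariate splines, as in
\cite{dv}.

Several other ideas in the proof have earlier sources. Using a complete graph
as a rigid body is suggested by Whiteley's cofactor matroids \cite{w}, and the
dual point sets are the star configurations of \cite{ghm}. Storing two counters
in one integer is due to Minsky \cite{mi}; see also Conway \cite{c}. Berg and
Meinardus \cite{bm} expressed an iteration of this kind by linear functional
equations, and Grabowski \cite{gr} detected halting by the kernel of a linear
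operator. The two new ingredients are an exact realization theorem for systems
of fat point conditions, and a family of pencils of curves whose tangent cones
perform polynomial substitution.

\section{Algebraic preliminaries}
Let $R$ be the homogeneous coordinate ring of the plane containing $\Delta$,
and let $S=\R[x,y,z]$ be the dual ring, on which $R$ acts by differentiation.
An edge $e$ spans a line, whose equation $l_e\in R_1$ is a point of the dual
plane $\p^2=\operatorname{Proj}S$. A vertex $v$ gives a linear form
$L_v\in S_1$. We write $I_P$ for the ideal of a point $P\in\p^2$, and $I_e$ for
the ideal of $l_e$. Thus $I_e=\langle L_u,L_v\rangle$ if $e=uv$, and $I_P^m$
consists of the forms of multiplicity at least $m$ at $P$.

\subsection{Splines and fat points}
Fix $r<k$ and put $m=k-r$. Set $m_e=m-1$ for $e\in E$, and $m_e=m$ for the other
interior edges.

\begin{defn}
$D(\Delta)$ is the space of tuples $(F_v)$ of forms in $S_k$, indexed by the
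vertices of $\Delta$, such that $F_v=0$ at boundary vertices and
$F_u-F_v\in I_e^{m_e}$ for each interior edge $e=uv$.
\end{defn}

The next lemma is the dual form of the usual homological count \cite{b},
\cite{gs}.

\begin{lem}\label{lem:dual}
With the sum taken over interior edges,
\[
\dim C^{r,E}_k(\Delta)=(1-f_0^0)\binom{k+2}{2}+\sum_e\binom{m_e+1}{2}
+\dim D(\Delta).
\]
\end{lem}
\begin{proof}
After homogenizing, the jump of a spline across $e$ lies in
$J_e=l_e^{k-m_e+1}R_{m_e-1}$, which has dimension $\binom{m_e+1}{2}$. The jumps
determine the spline up to an element of $R_k$. Since $\Delta$ is a disk, the
tuples of jumps which occur form the kernel of the boundary map
\[
\partial:\bigoplus_e J_e\longrightarrow\bigoplus_{v\text{ interior}}R_k .
\]
A form in $S_k$ is orthogonal to $J_e$ iff it is killed by $k-m_e+1$
derivatives in the direction $l_e$, that is, iff it lies in $I_e^{m_e}$ (compare
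\cite{ei}). So $D(\Delta)$ is dual to the cokernel of $\partial$.
\end{proof}

We also use the standard interpolation fact that for distinct points $P_i$,
\begin{equation}\label{eq:interp}
S_k\longrightarrow\bigoplus_i (S/I_{P_i}^{m_i})_k
\quad\text{is onto when } k\ge \sum_i m_i-1 .
\end{equation}

\subsection{Star configurations}
Let $L_1,\dots,L_s$ define $s\ge4$ distinct lines in $\p^2$, no three of them
concurrent, and put $K_i=\bigcap_{j\ne i}\langle L_i,L_j\rangle^m$.

\begin{lem}\label{lem:line}
If $k<sm/2$, then $\dim (K_i)_k=\binom{r+2}{2}+\sigma(r,s-1)$.
\end{lem}
\begin{proof}
Take $L_i=z$ and write $F=\sum_t z^tF_t(x,y)$. Then $F\in K_i$ iff for each
$t<m$ the binary form $F_t$, of degree $k-t$, vanishes to order $m-t$ at $s-1$
given points. The terms with $t\ge m$ contribute $\binom{r+2}{2}$. For
$1\le j\le m$, the term $t=m-j$ contributes $\max\{r+1+j(2-s),0\}$. This
expression is zero for $j>m$, because $r+1\le(s-2)m$.
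\end{proof}

\begin{lem}\label{lem:star}
Suppose $F_1,\dots,F_s\in S_k$ satisfy $F_i-F_j\in\langle L_i,L_j\rangle^m$ for
all $i\ne j$. Then there is $\Phi\in S_k$ with $F_i-\Phi\in K_i$ for all $i$.
If $k<sm/2$, then $\Phi$ is unique.
\end{lem}
\begin{proof}
Suppose that $L_i^t$ divides $F_i$ for every $i$, as it does for $t=0$. In
coordinates which include $L_i$ and $L_j$, the forms $F_i$ and $F_j$ have the
same terms of degree less than $m$ in $L_i,L_j$. All these terms are therefore
divisible by $L_i^tL_j^t$. If $2t\ge m$ there are no such terms, and
$F_i\in K_i$.

If $2t<m$, it follows that the restriction of $F_i/L_i^t$ to the line $V(L_i)$
is $g_i\prod_{j\ne i}L_j^t$, for a form $g_i$ of degree $k-st$ on that line.
Comparing coefficients of $L_i^tL_j^t$ shows that $g_i$ and $g_j$ agree at
$V(L_i,L_j)$. So the $g_i$ define a section of $\mathcal O(k-st)$ on the nodal
curve $V(L_1\cdots L_s)$. Line bundles on $\p^2$ have no first cohomology, so
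this section extends to a form $g$. After subtracting $g\,(L_1\cdots L_s)^t$
from all the $F_i$, we may replace $t$ by $t+1$. This proves existence.

For uniqueness, suppose that $0\ne\Phi\in S_k$ lies in every $K_i$. Let $t$ be
the least of the orders of $\Phi$ along the $s$ lines, attained on $V(L_i)$.
Then $st\le k$, so $t<m/2$. Restricting $\Phi/L_i^t$ to $V(L_i)$ gives
$k-t\ge(s-1)(m-t)$. Hence $k\ge sm/2$, contrary to assumption.
\end{proof}

\section{Main Theorem}
The proof has three steps. We first show that any finite system of fat point
conditions on differences of forms is realized by a triangulation, up to an
explicit term in the dimension. Next we find such systems whose solutions are
polynomials in one variable, stored as tangent cones and related by
substitutions. The two orders of smoothness enter here: one prescribes
multiplicity $\mu$ at a point, and the other compares the terms of order
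exactly $\mu$. Finally, substitution of Chebyshev polynomials is used to run a
counter machine.

\subsection{The triangulation associated to a network}
\begin{defn}
A \emph{network} $\N$ consists of a finite set of nodes, a set
$Z\subset\p^2(\R)$ of $n\ge2$ points, and a finite list of conditions. A
condition names two nodes $a,b$ and a point $P\in Z$, and is either
\emph{strong} or \emph{weak}. The space $\N(k,m)$ consists of the tuples
$(\Phi_a)$ in $S_k$, indexed by the nodes, such that
\[
\Phi_a-\Phi_b\in I_P^{m}\ \text{ (strong conditions)},\qquad
\Phi_a-\Phi_b\in I_P^{m-1}\ \text{ (weak conditions)}.
\]
\end{defn}

We first draw a graph $\Gamma$ with straight edges, which may cross. After a
change of coordinates, each $P\in Z$ is the equation of an affine line
$\ell_P$. Choose on each $\ell_P$ a segment which meets none of the other
lines. The strong conditions at $P$ generate an equivalence relation
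$\approx_P$ on the nodes, and all the conditions at $P$ generate a coarser one,
$\sim_P$. Order the nodes so that the classes of both relations are intervals.
In this order, place two consecutive points for each node on the chosen
segment. We call these points \emph{hubs}. Each node has $2n$ hubs; let $H$ be
their total number.

The vertices of $\Gamma$ are the hubs, and there are two kinds of edges.
\begin{itemize}
\item Any two hubs of the same node are joined by an unmarked edge.
\item If $a,b$ are consecutive along $\ell_P$ and $a\sim_Pb$, their neighboring
hubs on $\ell_P$ are joined by a \emph{bar}. It is marked unless
$a\approx_Pb$.
\end{itemize}
Choose the hubs generally on their segments. Then three hubs are collinear only
if they lie on one $\ell_P$. Also, no three edges meet at a point which is not
a hub. Indeed, three such edges would have distinct endpoints, and at most one
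of them would lie on a line $\ell_P$. Sliding an endpoint of one of the others
destroys the coincidence.

Next enclose $\Gamma$ in the interior of a triangle. Choose a triangulation
$\Delta_0$ whose vertices are the three corners, the hubs and the crossings,
and in which each edge of $\Gamma$ is a union of edges. Subdivide each triangle
of $\Delta_0$ into six, using an \emph{edge point} on every edge and a
\emph{face point} in every triangle. On each interior edge which is not part of
$\Gamma$, move the edge point slightly off the edge. Call the result $\Delta$,
and let $E$ consist of the edges contained in marked bars. We choose the moved
edge points and the face points generally. Then two edges at an interior vertex
are collinear only if they lie on one edge of $\Gamma$, or are parts of $\Gamma$
on one line $\ell_P$.

\begin{thm}\label{thm:real}
Let $m=k-r\ge1$ and $6m-1\le k<nm$. Then
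\begin{align*}
\dim C^{r,E}_k(\Delta)={}&(1-H)\binom{k+2}{2}+\sum_{e\in\Gamma}\binom{m_e+1}{2}\\
&+H\left(\binom{r+2}{2}+\sigma(r,2n-1)\right)+\dim\N(k,m).
\end{align*}
If all conditions are strong, then $E=\emptyset$. If $Z$ is rational, then
$\Delta$ can be taken rational and computed from $\N$.
\end{thm}
\begin{proof}
Let $D(\Gamma)$ be the space of tuples $(F_v)$ in $S_k$, indexed by the hubs,
with $F_u-F_v\in I_e^{m_e}$ for each edge $e=uv$ of $\Gamma$. Apply Lemma
\ref{lem:star}, with $s=2n$, to the hubs of a node $a$. It writes the forms at
these hubs uniquely as $F_v=\Phi_a+F_v'$, with $F'_v$ in the corresponding ideal
$K_v$. Conversely, all such tuples satisfy the conditions on the edges between
hubs of $a$. If $v\in\ell_P$, then $K_v\subseteq I_P^m$, because $a$ has a second
hub on $\ell_P$. So the conditions on the bars involve only the $\Phi_a$, and
they are equivalent to the conditions of $\N$. By Lemma \ref{lem:line},
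\[
\dim D(\Gamma)=H\left(\binom{r+2}{2}+\sigma(r,2n-1)\right)+\dim\N(k,m).
\]

Now we count the extensions of an element of $D(\Gamma)$ to $D(\Delta)$.
Suppose that an edge $e=uv$ of $\Gamma$ is subdivided in $\Delta$ by
$w_1,\dots,w_j$. The $j+1$ conditions along it are equivalent to
$F_u-F_v\in I_e^{m_e}$ together with $F_{w_i}-F_u\in I_e^{m_e}$ for
$1\le i\le j$. With this replacement, choose the forms first at the crossings,
then at the interior edge points, and last at the face points. At each step
the new form must be congruent to earlier forms at distinct points of $\p^2$.
There are two such points for a crossing, one or two for an edge point, and six
for a face point. Since $k\ge6m-1$, these conditions are solvable and
independent by \eqref{eq:interp}. Therefore
\[
\dim D(\Delta)=\dim D(\Gamma)+(f_0^0-H)\binom{k+2}{2}
-\sum_{e\in\Delta}\binom{m_e+1}{2}+\sum_{e\in\Gamma}\binom{m_e+1}{2},
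\]
where the first sum is over interior edges. Lemma \ref{lem:dual} gives the
formula. The general choices only have to avoid finitely many proper algebraic
conditions, so for rational $Z$ a search finds rational ones.
\end{proof}

\subsection{Pencils which perform substitutions}
For the rest of this section,
\[
\mu\ge2,\qquad k=7\mu+4,\qquad m=\mu+1,\qquad r=6\mu+3 .
\]
Let $D_i\in\mathbb Z[w]$ be the normalized Chebyshev polynomials, defined by
$D_i(u+u^{-1})=u^i+u^{-i}$. The $D_i$ with $i\ge0$ form a basis of $\R[w]$, and
\[
D_1=w,\quad D_2=w^2-2,\quad D_3=w^3-3w,
\]
\[
D_i\circ D_j=D_{ij},\qquad D_iD_j=D_{i+j}+D_{|i-j|}.
\]
We use seven \emph{basic operators} on $\R[w]$. Each has the form
\[
\theta(G)=h\cdot(G\circ T),\qquad h=\prod_{i=1}^{\delta}(w-\rho_i),
\]
with data from the following table.
\[
\begin{array}{|c|c|c|c|}
\hline
T&t&\rho_1,\dots,\rho_c&\delta\\ \hline
w&1&1&0\\
-w&1&-1&0\\
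2w&6&3&0\\
D_2&-1&1,\ -1&0\\
D_3&-286/343&2/7,\ 11/7,\ -13/7&0,\ 1\text{ or }2\\ \hline
\end{array}
\]
In each row $c=\deg T$, and the $\rho_i$ are the roots of $T-t$. They are
distinct and nonzero, and $t\ne0$.

Fix $p=(0:0:1)$ and $p'=(0:1:0)$. For $G\in\R[w]$ of degree at most $\mu$, put
\[
[G]=y^\mu G(x/y)\,z^{k-\mu},\qquad [G]'=z^\mu G(x/z)\,y^{k-\mu}.
\]
The class of $[G]$ modulo $I_p^{\mu+1}$ determines $G$, and so does the class of
$[G]'$ modulo $I_{p'}^{\mu+1}$.

We attach a pencil to each basic operator $\theta$. Let $j=1+6/c$. Put $t_1=0$
and $t_2=t$, choose general rational $t_3,\dots,t_j$, and let $q_i=(t_i:1:0)$,
so that $q_1=p'$. Let $\tau_1,\dots,\tau_5$ be the list in which $t_2$ occurs
$c-1$ times and each of $t_3,\dots,t_j$ occurs $c$ times. Define
\begin{align*}
A&=(x-ty)\prod_{i=1}^c\Big(z-\frac{x}{\rho_i}\Big)
\prod_{i=1}^5\Big(z+b_i\Big(y-\frac{x}{\tau_i}\Big)\Big),\\
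C&=y\prod_{i=1}^5(z+\beta_iy+\gamma_ix),\qquad B=z^cC,\qquad \varphi=A/B,
\end{align*}
where the rational numbers $b_i,\beta_i,\gamma_i$ are general subject to
\begin{equation}\label{eq:norm}
\prod\beta_i=1,\qquad \prod b_i=1-T(0)/t .
\end{equation}
The second product is nonzero. Both $A$ and $B$ have degree $6+c$, and $V(A)$
consists of $c$ lines through each $q_i$.

Each common zero of $A$ and $C$ lies on exactly two of the lines of $V(AB)$. To
see this on $y=0$, note that the lines of $V(A)$ meet it at the distinct finite
values $x/z=0,\ \rho_i,\ \tau_i/b_i$. Each other line of $V(C)$ passes through a
point $(0:1:-\beta_i)$ which lies on no other line of $V(AB)$. As $\gamma_i$ is
general, it avoids all intersections of the remaining lines. So the base locus
$Z_\theta=V(A,B)$ consists of rational points of two kinds:
\begin{itemize}
\item the points $q_i$, where $A$ and $B$ both have multiplicity $c$;
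\item the points of $V(A,C)$, including $p$, where both have multiplicity one.
\end{itemize}

Finally, set
\[
M=(zC)^\mu\,h(x/z)\,M_0\in S_k,
\]
where $M_0$ is a product of four linear forms. If $\delta=0$, take four of the
factors $z+\beta_iy+\gamma_ix$. If $\delta>0$, then $c=j=3$; take four of the
factors $z+b_i(y-x/\tau_i)$, two through $q_2$ and two through $q_3$. In either
case $M_0$ is nonzero at $p$ and $p'$. The multiplicity of $M$ is $\mu$ at $p$
and $p'$, and is $\mu$ or $\mu+1$ at each point of $V(A,C)$. At $q_i$ with
$i\ge2$ it is $\mu$ if $\delta=0$, and $\mu+2-\delta$ otherwise. Hence the
requirement that a difference of two forms lie in
\[
V_\theta=\{F\in S_k\mid \mult_PF\ge\mult_PM\text{ for all }P\in Z_\theta\}
\]
is a list of strong and weak conditions, and this list does not depend on
$\mu$.

\begin{lem}\label{lem:pencil}
There is a nonzero $\kappa_\theta\in\Q$, independent of $\mu$, and an isomorphism
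$G\mapsto F_G$ from $\{G\in\R[w]\mid\deg\theta(G)\le\mu\}$ onto $V_\theta$, such
that
\[
F_G\equiv[G]\pmod{I_p^{\mu+1}},\qquad
F_G\equiv\kappa_\theta[\theta(G)]'\pmod{I_{p'}^{\mu+1}}.
\]
\end{lem}
\begin{proof}
Let $X$ be the blowup of $\p^2_{\mathbb C}$ at $Z_\theta$. The forms $A$ and $B$
have equal multiplicities at each base point, and their strict transforms are
disjoint. So $\varphi$ is a morphism $X\to\p^1$. Taking lowest order terms at
$p$ and $p'$, and using \eqref{eq:norm}, we find that on the exceptional curves
over these two points $\varphi$ equals
\begin{equation}\label{eq:ports}
\frac xy-t\qquad\text{and}\qquad
(T(0)-t)\prod_{i=1}^c\Big(1-\frac{x}{\rho_iz}\Big)=T\Big(\frac xz\Big)-t,
\end{equation}
respectively. In particular the first curve is a section of $\varphi$. By Stein
factorization, $\varphi_*\mathcal O_X=\mathcal O_{\p^1}$.

Let $F\in V_\theta$. The rational function $F/M$ has no pole along an
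exceptional curve, and every linear factor of $M$ divides $AB$. So $F/M$ is
regular off the fibers over $0$ and $\infty$, and is therefore a Laurent
polynomial in $\varphi$. Negative powers cannot occur, since $x-ty$ divides $A$
but neither $B$ nor $M$. Comparing orders along $z=0$ shows that the top
exponent $i$ satisfies $ci\le\mu-\delta$. Conversely, if $0\le ci\le\mu-\delta$,
then $M\varphi^i$ is a form with the same multiplicities as $M$ on $Z_\theta$.
Hence
\[
F_G=M\cdot G(\varphi+t)\big/M_0(0,0,1)
\]
defines the required isomorphism. The lowest order terms of $zC$ at $p$ and
$p'$ are $yz^6$ and $zy^6$. The congruences now follow from \eqref{eq:ports},
with $\kappa_\theta=M_0(0,1,0)/M_0(0,0,1)$.
\end{proof}

\begin{defn}
A \emph{substitution system} is a finite set of homogeneous $\Q$-linear
relations among finitely many unknown polynomials and their images under the
basic operators. It is \emph{elementary} if each relation has the form
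\begin{equation}\label{eq:elem}
\kappa_{\rm id}\,G_l=\kappa_\theta\,\theta(G_i-G_j),
\end{equation}
where the symbol $G_0$ is allowed and stands for zero.
\end{defn}

With $\theta={\rm id}$, equation \eqref{eq:elem} expresses subtraction and
equality, and so addition and integer multiples. After clearing denominators,
any substitution system can therefore be made elementary by naming intermediate
expressions. The new unknowns are determined by the old ones, so the solution
space is unchanged.

\begin{prop}\label{prop:system}
For an elementary system with $\nu$ equations, let $\varepsilon(\mu)$ be the
dimension of the space of solutions in which every unknown has degree at most
$\mu$. One can compute a network $\N$ on $Z=\bigcup_\theta Z_\theta$ such that
for all $\mu\ge2$,
\[
\dim\N(k,m)=(1+\nu)\binom{k+2}{2}-2\nu\binom{\mu+2}{2}+\varepsilon(\mu).
\]
\end{prop}
\begin{proof}
Take a node for each $G_i$, including $G_0$, and call its form $\Phi_i$. For
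$i\ne0$ impose $\Phi_i-\Phi_0\in V_{\rm id}$. For each equation \eqref{eq:elem}
take two more nodes $a,b$, and impose $\Phi_b-\Phi_a\in V_\theta$ together with
the strong conditions
\[
\Phi_a\equiv\Phi_j,\ \ \Phi_b\equiv\Phi_i\pmod{I_p^{\mu+1}},\qquad
\Phi_a\equiv\Phi_0,\ \ \Phi_b\equiv\Phi_l\pmod{I_{p'}^{\mu+1}}.
\]
Subtracting $\Phi_0$ from all the forms accounts for $\binom{k+2}{2}$
dimensions, so assume $\Phi_0=0$. By Lemma \ref{lem:pencil}, the $\Phi_i$ then
correspond to arbitrary polynomials $G_i$ of degree at most $\mu$.

Fix these polynomials and consider one equation. By \eqref{eq:interp}, the two
congruences on $\Phi_a$ define an affine space of dimension
$\binom{k+2}{2}-2\binom{\mu+2}{2}$. For any such $\Phi_a$, the difference
$\Phi_b-\Phi_a$ must be an element of $V_\theta$ congruent to $[G_i-G_j]$ at $p$
and to $\kappa_{\rm id}[G_l]'$ at $p'$. By Lemma \ref{lem:pencil} there is at
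most one such element, and it exists iff \eqref{eq:elem} holds. Note that
\eqref{eq:elem} implies the degree bound $\deg\theta(G_i-G_j)\le\mu$.
\end{proof}

\subsection{Counter machines}
A two-counter machine $\M$ has finitely many states. We record counter values
$a,b$ by the integer $2^a3^b$, and extend the instructions to all integers
$i\ge0$. Thus $\M$ is a partial map $f$ on pairs $(s,i)$, where $s$ is a state.
Each state is of one of three types, with $c\in\{2,3\}$ and $s',s''$ depending
on $s$.
\begin{itemize}
\item Increment: $f(s,i)=(s',ci)$.
\item Test: $f(s,i)=(s',i/c)$ if $c\mid i$, and $f(s,i)=(s'',i)$ otherwise.
\item Halt: $f(s,i)$ is undefined.
\end{itemize}
The \emph{run} of $\M$ is the orbit of $(s_1,1)$, where $s_1$ is the initial
state. By Minsky's theorem \cite[Chapter 14]{mi}, it is undecidable whether the
run reaches a halting state. It is therefore also undecidable whether the run
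is a finite set: an infinite run does not halt, and a finite one can be followed
until it halts or repeats.

\begin{lem}\label{lem:machine}
From $\M$ one can compute a substitution system whose solution space has
dimension one if the run is finite, and is zero otherwise. The operator
$G\mapsto G(2w)$ occurs only in one equation, $X_*(2w)=2X_*(w)$, and a solution
with $X_*=0$ is zero.
\end{lem}
\begin{proof}
Let $W_c$ be the span of the $D_i$ with $c\nmid i$, so that
$\R[w]=\R[D_c]\oplus W_c$. Then $Y\in W_2$ iff $Y(-w)=-Y(w)$. Also $Y\in W_3$ iff
\[
Y=D_1\cdot(U\circ D_3)+D_2\cdot(U'\circ D_3)
\]
for some $U,U'$, which are then unique. Indeed, such sums lie in $W_3$ by the
product formula, and $1,D_1,D_2$ is a basis of $\R[w]$ over $\R[D_3]$. The three
polynomials $h$ in the last row of the table span the polynomials of degree at
most two. So membership in $W_2$ and $W_3$ can be expressed by the basic
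operators.

Take an unknown $X_s$ for each state. An increment state $s$ \emph{sends}
$X_s\circ D_c$ to $s'$. For a test state $s$, introduce $Y_s$ and $Y_s'$ with
\[
X_s=Y_s\circ D_c+Y_s',\qquad Y'_s\in W_c,
\]
and say that $s$ sends $Y_s$ to $s'$ and $Y_s'$ to $s''$. Take one more unknown
with $X_*(2w)=2X_*(w)$, which means that $X_*=\lambda D_1$ for some
$\lambda\in\R$. For each state $s$, require that $X_s$ be twice the sum of the
polynomials sent to $s$, plus $X_*$ if $s=s_1$.

Write $X_s=\sum_i\xi(s,i)D_i$. The auxiliary unknowns are determined by the
$X_s$, and the system says that the finitely supported function $\xi$ satisfies
\begin{equation}\label{eq:flow}
\xi=2f_*\xi+\lambda\mathbf 1_{(s_1,1)},\qquad\text{where }
(f_*\xi)(u)=\sum_{f(v)=u}\xi(v).
\end{equation}
Let $\Sigma$ be the support of $\xi$, and let $O$ be the run.

If $\lambda=0$, then $\Sigma\subseteq f(\Sigma)$. As $\Sigma$ is finite, $f$
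permutes it. So $\max|\xi|=2\max|\xi|$, and $\xi=0$. The solution space
therefore has dimension at most one.

If $O$ is finite, the same argument shows that $1-2f_*$ is an injective
endomorphism of the space of functions on $O$. It is then onto, and
\eqref{eq:flow} has a solution with $\lambda=1$.

Suppose that $O$ is infinite. Since $f(O)\subseteq O$, we have
$\Sigma\setminus O\subseteq f(\Sigma\setminus O)$. So $f$ permutes
$\Sigma\setminus O$, and maps no point of it into $O$. Now \eqref{eq:flow} gives
$\xi(f^j(s_1,1))=2^j\lambda$ for all $j$, which forces $\lambda=0$.
\end{proof}

\begin{thm}\label{thm:sim}
From a two-counter machine $\M$ one can compute equivalent marked
triangulations $(\Delta,E)$ and $(\Delta',E')$, and a quasipolynomial $Q$, such
that for all $\mu\ge2$,
\[
d_{\Delta',E'}(\mu)=Q(\mu),\qquad d_{\Delta,E}(\mu)=Q(\mu)+\varepsilon(\mu).
\]
Here $\varepsilon$ is nondecreasing with values in $\{0,1\}$, and is identically
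zero iff the run of $\M$ is infinite.
\end{thm}
\begin{proof}
Make the system of Lemma \ref{lem:machine} elementary, and apply Proposition
\ref{prop:system} and then Theorem \ref{thm:real}. As $n=|Z|\ge7$, we have
\[
6m-1=6\mu+5\le7\mu+4<nm .
\]
So $d_{\Delta,E}=Q+\varepsilon$, where $Q$ is the sum of the explicit terms in
those two results. All of these terms are polynomials in $\mu$, except for
$H\sigma(6\mu+3,2n-1)$, which is a polynomial on each residue class modulo
$2n-2$. The assertions about $\varepsilon$ follow from Lemma \ref{lem:machine}.

To obtain $\Delta'$, replace $T=2w$ by $T=(2+\eta)w$ for a small rational
$\eta>0$. Keep $t=6$, so that $\rho_1=6/(2+\eta)$. All other data of the pencil
can be kept, because \eqref{eq:norm} is unchanged. Lemma \ref{lem:pencil} still
holds, with the same $\kappa_\theta$. The only base points which move are the
six points where $x=\rho_1z$ meets $V(C)$. By our general choices, they do not
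belong to the other six pencils. So the network keeps the same list of
conditions, and six of the lines $\ell_P$ move slightly.

Move the hubs with their lines, and move the crossings and edge points on
$\Gamma$ with their edges. For small $\eta$ this produces an equivalent rational
marked triangulation $(\Delta',E')$, associated to the new network as in Theorem
\ref{thm:real}. The requirements are open and can be checked exactly, so a
suitable perturbation is found by search. The explicit terms are the same as
before. The equation for $X_*$ has become $X_*((2+\eta)w)=2X_*(w)$. No power of
$2+\eta$ equals $2$, so $X_*=0$ and the system has only the zero solution. Hence
$d_{\Delta',E'}=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:sim}, an algorithm for (1) or (3) would decide whether the
run of $\M$ is finite.

For (2), put two new states in front of $\M$, which increment and then decrement
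the counter with $c=3$, and are never entered again. This does not affect
finiteness of the run. A nonzero solution now has $X_s=2\lambda D_3\neq0$ at the
second new state, so $\varepsilon(2)=0$. A quasipolynomial which is eventually
equal to one is identically one. Thus $Q+\varepsilon$ is a quasipolynomial iff
the run is infinite.

Finally, $\varepsilon$ is eventually constant, so the generating function of
$Q+\varepsilon$ is always rational. If it could be computed, comparison with the
generating function of $Q$ would decide whether $\varepsilon=0$.
\end{proof}

\section{Examples and connection to the uniform case}
We first justify Example \ref{exm:first}.

\begin{exm}
Let $\M$ increment the counter with $c=2$ exactly $N$ times, and then halt. Its
system is
\[
X_*(2w)=2X_*(w),\qquad X_1=X_*,\qquad X_{i+1}=2X_i\circ D_2\quad(1\le i\le N).
\]
The solutions are $X_{i+1}=2^i\lambda D_{2^i}$, so $\varepsilon(\mu)=1$ exactly
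when $\mu\ge2^N$. The set $Z$ does not depend on the machine, and the network
has $O(N)$ nodes. So $\Gamma$ has $O(N)$ edges and $O(N^2)$ crossings, and
$\Delta$ has $O(N^2)$ triangles.
\end{exm}

\subsection{Connection to the uniform case}
A network with only strong conditions gives the classical spaces
$C^r_k(\Delta)$. The simplest such network already yields a universality
statement. Put $I_Z^{(m)}=\bigcap_{P\in Z}I_P^m$.

\begin{cor}\label{cor:uniform}
Let $Z$ be any set of $n\ge2$ points in $\p^2(\R)$. There is a triangulation
$\Delta$ of a triangle, with real vertices, such that whenever $m=k-r\ge1$ and
$6m-1\le k<nm$,
\begin{align*}
\dim C^r_k(\Delta)={}&(2-4n)\binom{k+2}{2}+(4n^2-n)\binom{m+1}{2}\\
&+4n\left(\binom{r+2}{2}+\sigma(r,2n-1)\right)+\dim\big(I_Z^{(m)}\big)_k .
\end{align*}
\end{cor}
\begin{proof}
Take two nodes, with a strong condition between them at each point of $Z$. Then
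$\N(k,m)\simeq S_k\oplus(I_Z^{(m)})_k$. The graph $\Gamma$ has $4n$ hubs and
$2\binom{2n}{2}+n$ edges. Apply Theorem \ref{thm:real}.
\end{proof}

For $k\ge nm$ the dimension of $(I_Z^{(m)})_k$ is given by \eqref{eq:interp}.
If $Z$ consists of $n\ge36$ very general points, then $(I_Z^{(m)})_k=0$ for
$k\le6m$, by Nagata's theorem for $36$ points \cite{n}. For such $Z$, the spline
dimensions of one planar triangulation therefore determine the Hilbert functions
of all the ideals $I_Z^{(m)}$. These are the subject of the equal multiplicity
case of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture; see \cite{ha}.

\medskip
\noindent{\bf Concluding Remarks and Questions}:
\begin{enumerate}
\item Does Theorem \ref{thm:main} hold with $E=\emptyset$? Theorem
\ref{thm:real} is available there, but Proposition \ref{prop:system} uses both
$I_p^\mu$ and $I_p^{\mu+1}$.
\item Along our ray $k/r$ tends to $7/6$, while for $k\ge3r+5$ there is a
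formula. What is the supremum of the ratios at which undecidability occurs?
\item The triangulations above are in special position. Are there computable
formulas, valid for all $r$ and $k$, when the vertices are generic?
\end{enumerate}

\end{document}
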